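\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{The Classification of Lattices over Arbitrary Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A lattice over the $p$-adic integers, for odd $p$, is determined by the
components of a Jordan decomposition, and it determines them in turn. In residue
characteristic 2 the components are no longer unique. The classification over
$\mathbb{Z}_{2}$ is found in \cite{[J]} and \cite{[CS]} (see also
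\cite{[AGM]}), and the one over a general dyadic local field is Theorem 93:28 of
O'Meara's book \cite{[O2]}. Beli \cite{[B]} has recast the latter in terms of
bases of norm generators, and Sah \cite{[S]} has treated local fields of
characteristic 2. These results depend on the valuation being discrete and
complete, and on special properties of the residue field.

Valuation rings of arbitrary rank were considered by Zemel \cite{[Z]}. In
residue characteristic 2, his main result (Theorem 4.5 there) classifies the
unimodular rank 2 lattices $M_{\alpha,\beta}$, with Gram matrix
$\big(\begin{smallmatrix}\alpha&1\\1&\beta\end{smallmatrix}\big)$, under the
following hypotheses. The ring is 2-Henselian, $\beta$ is divisible by 2, the
valuation of $\beta$ is maximal among the norms of primitive vectors, and
$v(\alpha\beta)>v(2)$ (for some rings equality is allowed). The remaining rank 2
lattices, lattices of higher rank, the comparison of different Jordan
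decompositions, and quadratic forms in characteristic 2 are left open there.

The aim of this paper is to solve the isomorphism problem for \emph{all} lattices
over \emph{every} valuation ring $R$, in terms of the Witt group of the fraction
field $\K$. No Henselian property is assumed, and the value group, the residue
field, and the characteristic are arbitrary. For non-degenerate bilinear forms
the answer is as follows. Let $L=\bigoplus_{k=1}^{t}L_{k}$ be a Jordan
decomposition in which $L_{k}$ has scale $s_{k}$, and let
$\g_{1},\ldots,\g_{t}$ be the norm groups of $L$. Let $\Delta_{k}$ be the
subgroup of the Witt group generated by the planes
\[\begin{pmatrix}a&s_{k}\\s_{k}&b\end{pmatrix},\qquad a\in\g_{k},\quad
b\in\g_{k+1},\]
with $\Delta_{t}=0$. Then the scales, the ranks, the norm groups, and the Witt
classes of $L_{1}\oplus\ldots\oplus L_{k}$ modulo $\Delta_{k}$ form a complete
set of invariants (Theorem \ref{main}). The same statement, with the same proof,
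covers quadratic forms in characteristic 2, including the degenerate ones.

The norm groups are O'Meara's, and so are the ideas of absorbing and cancelling
hyperbolic planes (see \cite{[O1]} and 93:13, 93:14, and 93:16 of \cite{[O2]}).
Knebusch \cite{[K]} developed this circle of ideas for unimodular forms over
local rings, and we claim no novelty for the unimodular case as such. The new
ingredient is the group $\Delta_{k}$, which measures exactly the freedom in
choosing a Jordan decomposition. It replaces the three conditions of Theorem
93:28 of \cite{[O2]}, and we make no use of quadratic defects, Hilbert symbols,
or successive approximation.

Section \ref{Jordan} introduces the norm groups, and Section \ref{Cancel} deals
with cancellation. In Section \ref{Inv} we prove the classification theorem and
determine the values that the invariants take in large rank. Section \ref{Cons}
removes the hypotheses from the rank 2 classification and from the approximation
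theorem of \cite{[Z]}. Finally, Section \ref{Ex} evaluates the groups
$\Delta_{k}$ for three families of rings. These include perfectoid rings, and
unramified Henselian rings with an arbitrary residue field.

\section{Jordan Decompositions and Norm Groups \label{Jordan}}

Throughout, $R$ is a valuation ring with fraction field $\K$, valuation $v$,
value group $\Gamma$, maximal ideal $\m$, and residue field $\F$. We write
$aR^{2}$ for the set $\{ar^{2}\mid r\in R\}$. We shall often use the fact that
finitely generated torsion-free $R$-modules are free.

In order to treat bilinear and quadratic forms together, we fix
$(\lambda,\mu)$ to be either $(2,1)$ (the \emph{bilinear case}) or $(1,2)$ (the
\emph{quadratic case}). A \emph{form} on an $R$-module consists of a symmetric
$\K$-valued bilinear form $(\cdot,\cdot)$ and a $\K$-valued function $Q$, the
\emph{norm}, such that
\[Q(rx)=r^{2}Q(x),\qquad Q(x+y)=Q(x)+Q(y)+\lambda(x,y),\qquad(x,x)=\mu Q(x).\]
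In the bilinear case, which is the setting of \cite{[Z]}, this is just a
symmetric bilinear form with $Q(x)=(x,x)$. In the quadratic case it is a
quadratic form with its polar form. The two cases differ essentially only if
$2=0$ in $R$.

A \emph{lattice} is a free $R$-module of finite rank with a form. It is
\emph{non-degenerate} if its bilinear form is. We allow degenerate lattices
since quadratic forms of odd rank in characteristic 2 are degenerate. The symbol
$\oplus$ stands for orthogonal sums, and $L(c)$ is $L$ with the form multiplied
by $c$. For $s\in\K^{*}$, a lattice is \emph{$s$-modular} if its Gram matrix lies
in $s\cdot GL_{n}(R)$. We denote by $P_{s}(a,b)$ the lattice with a basis $x,y$
such that $Q(x)=a$, $Q(y)=b$, and $(x,y)=s$. The \emph{hyperbolic plane} $H_{s}$
is $P_{s}(0,0)$.

A non-degenerate lattice $L$ has a class $[L]$ in the Witt group $W(\K)$ of
non-degenerate forms over $\K$ (bilinear or quadratic, according to the case).
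We have $[L(-1)]=-[L]$, and a plane containing a non-zero vector of norm 0 has
class 0. Every class contains a unique anisotropic space up to isometry. In
particular, a non-zero space of class 0 contains a non-zero vector of norm 0.
These facts hold in every characteristic; see Chapter III of \cite{[MH]} and
Section 8 of \cite{[EKM]}.

For a lattice $L$ and $s\in\K$ we set
\[L^{s}=\{x\in L\mid(x,L)\subseteq sR\},\]
so that $L^{0}$ is the radical of $L$.

\begin{lem}
If $N$ is an $s$-modular sublattice of $L$ which is contained in $L^{s}$, then
$L=N\oplus N^{\perp}$. \label{split}
\end{lem}

\begin{proof}
For $z\in L$, the functional $(z,\cdot)$ on $N$ takes values in $sR$. By
modularity it equals $(n,\cdot)$ for a unique $n\in N$, and $z-n\in N^{\perp}$.
\end{proof}

The radical is a direct summand of $L$, and any complement of it is an orthogonal
sum of modular lattices (Proposition 1.2 of \cite{[Z]}). Thus $L$ has a
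\emph{Jordan decomposition}
\[L=L_{1}\oplus\ldots\oplus L_{t}\oplus L_{t+1},\]
where $L_{k}\neq0$ is $s_{k}$-modular for $k\leq t$,
$v(s_{1})<\ldots<v(s_{t})$, and $L_{t+1}=L^{0}$. We put $s_{t+1}=0$, and for
$k\leq t$ we write $L_{(k)}=L_{1}\oplus\ldots\oplus L_{k}$. Clearly
\begin{equation}
L^{s}=\bigoplus_{v(s_{k})<v(s)}\frac{s}{s_{k}}L_{k}\ \oplus
\bigoplus_{v(s_{k})\geq v(s)}L_{k}. \label{Ls}
\end{equation}
The image of $L^{s}$ in $L/\m L$ therefore has dimension
$\sum_{v(s_{k})\geq v(s)}\operatorname{rk}L_{k}$. Hence the ideals $s_{k}R$ and
the ranks of the $L_{k}$, for $1\leq k\leq t+1$, depend only on $L$. We call
these data the \emph{type} of $L$, and we use the same elements $s_{k}$ for
lattices of the same type.

\begin{defn}
For $s\in\K$ let $\g_{s}(L)=Q(L^{s})+\lambda sR$. The \emph{norm groups} of $L$
are the sets $\g_{k}=\g_{s_{k}}(L)$ for $1\leq k\leq t+1$.
\end{defn}

\begin{lem}
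$(i)$ The set $\g_{s}(L)$ is an additive group which is stable under
multiplication by squares from $R$, and $\mu\g_{s}(L)\subseteq sR$.
$(ii)$ We have $\g_{s}(L\oplus M)=\g_{s}(L)+\g_{s}(M)$.
$(iii)$ If $c\in R$ then
$c^{2}\g_{s}(L)\subseteq\g_{cs}(L)\subseteq\g_{s}(L)$.
$(iv)$ We have $\g_{s}(L\oplus H_{\sigma})=\g_{s}(L)$ for every
$\sigma\in\K^{*}$. \label{norms}
\end{lem}

\begin{proof}
For $x$ and $y$ in $L^{s}$ we have
$Q(x)+Q(y)\equiv Q(x+y)$ and $2Q(x)=\lambda(x,x)\equiv0$ modulo $\lambda sR$, as
well as $\mu Q(x)=(x,x)\in sR$. This gives $(i)$. Parts $(ii)$ and $(iii)$ follow
from $(L\oplus M)^{s}=L^{s}\oplus M^{s}$ and
$cL^{s}\subseteq L^{cs}\subseteq L^{s}$. Part $(iv)$ follows from $(ii)$,
Equation \eqref{Ls}, and $Q(H_{\sigma})=\lambda\sigma R$.
\end{proof}

The norm groups are easily written down. Modulo $\lambda sR$, the group
$\g_{s}(L)$ is the sum of the sets $Q(e)R^{2}$, where $e$ runs over a basis of
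the module in Equation \eqref{Ls}. The last group $\g_{t+1}=Q(L^{0})$ vanishes
unless we are in the quadratic case in characteristic 2.

\begin{lem}
Two lattices $Z$ and $Z'$ of the same rank, with vanishing bilinear forms and
with $Q(Z)=Q(Z')$, are isomorphic. \label{radical}
\end{lem}

\begin{proof}
The function $Q$ is additive on $Z$, and its kernel $Z_{0}$ is a submodule with
torsion-free quotient. Hence $Z=Z_{0}\oplus Z_{1}$, where $Q$ maps $Z_{1}$
bijectively onto $Q(Z)$, and likewise for $Z'$. The resulting norm-preserving
bijection $Z_{1}\to Z_{1}'$ is additive, and it is $R$-linear because
$Q(rx)=r^{2}Q(x)$. It follows that $Z_{0}$ and $Z_{0}'$ have the same rank too.
\end{proof}

\section{Cancellation of Hyperbolic Planes \label{Cancel}}

The arguments in this section are modelled on Section 93 of \cite{[O2]}. We give
them in full, in a form which applies to every $R$. If $y$ is a primitive vector
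of norm 0 in a lattice $X$, then the form descends to $y^{\perp}/Ry$. We denote
this lattice by $X_{y}$.

\begin{lem}
Let $s\neq0$, and let $x,y\in X^{s}$ satisfy $Q(y)=0$ and $(x,y)\in sR^{*}$.
Then $N=Rx+Ry$ is $s$-modular, $X=N\oplus N^{\perp}$, and
$N^{\perp}\cong X_{y}$. \label{pair}
\end{lem}

\begin{proof}
We have $(x,x)\in sR$ and $(y,y)=0$, so that $N$ is $s$-modular and Lemma
\ref{split} applies. Moreover, $y^{\perp}=Ry\oplus N^{\perp}$.
\end{proof}

\begin{prop}
If $L\oplus H_{s}\cong M\oplus H_{s}$ then $L\cong M$. \label{hyp}
\end{prop}

\begin{proof}
We may assume that $X=L\oplus(Re+Rf)=M\oplus(Re'+Rf')$, where $e,f$ and $e',f'$
are standard bases of hyperbolic planes. Call two vectors $y,y'\in X^{s}$ of norm
0 \emph{linked} if $(y,y')\in sR^{*}$. By Lemma \ref{pair} we then have
$X_{y}\cong X_{y'}$. Since $X_{e}\cong X_{f}\cong L$ and
$X_{e'}\cong X_{f'}\cong M$, it suffices to join $e$ or $f$ to $e'$ or $f'$ by a
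chain of linked vectors.

Write $e'=ae+bf+w$ and $f'=ce+df+u$ with $u,w\in L^{s}$. If one of $a,b,c,d$ is a
unit, then one of $e,f$ is linked to one of $e',f'$. Otherwise the equality
$s=(e',f')=(ad+bc)s+(w,u)$ shows that $(w,u)\in sR^{*}$. The vector
$z=e+cdf+u\in X^{s}$ has norm $\lambda cds+Q(u)=Q(f')=0$. It is linked to both
$f$ and $e'$, because $(z,f)=s$ and $(z,e')=(b+acd)s+(u,w)$.
\end{proof}

\begin{lem}
Let $N$ be an $s$-modular lattice with $[N]=0$ and $Q(N)\subseteq\g_{s}(L)$. Then
$N$ has even rank $2n$, and $L\oplus N\cong L\oplus H_{s}^{n}$. \label{absorb}
\end{lem}

\begin{proof}
If $N\neq0$ then it contains a primitive vector $y$ of norm 0, and by modularity
a vector $x$ with $(x,y)=s$. The plane $Rx+Ry$ splits $N$, and its complement
satisfies the hypotheses on $N$. By induction we may thus assume that $N=Rx+Ry$.
Since $-Q(x)\in\g_{s}(L)$, there are $z\in L^{s}$ and $r\in R$ with
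$Q(x)+Q(z)+\lambda rs=0$. In $X=L\oplus N$, the vector $x'=x+z+ry\in X^{s}$ has
norm 0 and satisfies $(x',y)=s$. Applying Lemma \ref{pair} to $x',y$ and to $x,y$
gives $X\cong H_{s}\oplus X_{y}\cong H_{s}\oplus L$.
\end{proof}

\begin{prop}
Let $L$ and $M$ have the same type and the same norm groups. If they have Jordan
decompositions with $[L_{k}]=[M_{k}]$ for all $k\leq t$, then $L\cong M$.
\label{same}
\end{prop}

\begin{proof}
By Lemma \ref{radical} both radicals are isomorphic to one lattice $Z$. Let
$n_{k}$ be the rank of $L_{k}$, and put
\[X=Z\oplus\bigoplus_{k=1}^{t}\big(L_{k}\oplus M_{k}(-1)\oplus M_{k}\big),\qquad
H=\bigoplus_{k=1}^{t}H_{s_{k}}^{n_{k}}.\]
Both $M_{k}(-1)\oplus M_{k}$ and $L_{k}\oplus M_{k}(-1)$ are $s_{k}$-modular,
have class 0, and have norms in $\g_{k}$. Lemma \ref{absorb} gives
$X\cong L\oplus H$ when applied to the former lattices, and $X\cong M\oplus H$
when applied to the latter. Now use Proposition \ref{hyp}.
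\end{proof}

We can also decide which lattices may always be cancelled.

\begin{cor}
Let $X=\bigoplus_{j}X_{j}$ be a Jordan decomposition of a non-degenerate lattice,
with $X_{j}$ being $\sigma_{j}$-modular. The implication
$L\oplus X\cong M\oplus X\Rightarrow L\cong M$ holds for all $L$ and $M$ if and
only if $Q(X_{j})\subseteq\lambda\sigma_{j}R$ for every $j$. \label{cancel}
\end{cor}

\begin{proof}
If the condition holds then $X\oplus X(-1)$ is a sum of hyperbolic planes, by
Lemma \ref{absorb} with $L=0$, and Proposition \ref{hyp} applies. If
$a\in Q(X_{j})$ is not in $\lambda\sigma_{j}R$, then $P_{\sigma_{j}}(a,0)$ is not
isomorphic to $H_{\sigma_{j}}$. However, these planes become isomorphic after
adding $X$, by Lemma \ref{absorb}.
\end{proof}

When $2\in R^{*}$ the condition always holds. This case, which answers a question
from Section 2 of \cite{[Z]}, is due to First \cite{[F]}.

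\section{Invariants of Arbitrary Lattices \label{Inv}}

\subsection{The Groups $\Delta$}

\begin{defn}
A \emph{step} is a quadruple $(s,\g;s',\g')$, where $s\in\K^{*}$, $s'\in s\m$,
and $\g'\subseteq\g$ are additive subgroups of $\K$ such that
\[\lambda sR\subseteq\g,\qquad\mu\g\subseteq sR,\qquad\mu\g'\subseteq s'R,\qquad
(s'/s)^{2}\g\subseteq\g'.\]
For $a\in\g$ and $b\in\g'$ the plane $P_{s}(a,b)$ is then $s$-modular, and we
denote its Witt class by $[a,b]_{s}$. The group $\Delta(s,\g;s',\g')$ is the
subgroup of $W(\K)$ generated by these classes. For a lattice $L$ and
$1\leq k\leq t$ we set
\[\Delta_{k}=\Delta(s_{k},\g_{k};s_{k+1},\g_{k+1}).\]
\end{defn}

The last quadruple is a step by Lemma \ref{norms}. The groups $\Delta_{k}$ depend
only on the scales and the norm groups of $L$, and $\Delta_{t}=0$ if $L$ is
non-degenerate. Since $-[a,b]_{s}=[-a,-b]_{s}$, every element of
$\Delta(s,\g;s',\g')$ is a sum of generators. In the next two lemmas we fix a
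step and write $\Delta$ for its group. The first one describes $\Delta$ without
reference to generators.

\begin{lem}
Let $P$ be an $s$-modular lattice of rank $2n$ with $Q(P)\subseteq\g$. Assume
that the module $P$ has a direct summand $Y$ of rank $n$ with
$(Y,Y)\subseteq s'R$ and $Q(Y)\subseteq\g'$. Then $P$ is an orthogonal sum of $n$
planes $P_{s}(a,b)$ with $a\in\g$ and $b\in\g'$. In particular, $[P]\in\Delta$.
\label{near}
\end{lem}

\begin{proof}
Let $y_{1},\ldots,y_{n}$ be a basis of $Y$, and put $c=s'/s\in\m$. As $P$ is
$s$-modular, there is $x\in P$ with $(x,y_{1})=s$ and $(x,y_{j})=0$ for $j>1$.
The plane $N=Rx+Ry_{1}$ has the required form, and $P=N\oplus N^{\perp}$ by Lemma
\ref{split}.

Let $y$ lie in the span of $y_{2},\ldots,y_{n}$. Then $(y,N)\subseteq s'R$, so
that $y=cu+y^{*}$ with $u\in N$ and $y^{*}\in N^{\perp}$. We have
$Q(y^{*})=Q(y)-c^{2}Q(u)\in\g'$. For a second such vector
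$\tilde{y}=c\tilde{u}+\tilde{y}^{*}$ we have
$(y^{*},\tilde{y}^{*})=(y,\tilde{y})-c^{2}(u,\tilde{u})\in s'R$. Finally, the
vectors $y_{j}^{*}$ are congruent to the $y_{j}$ modulo $\m P$, hence they span a
direct summand of rank $n-1$ in $N^{\perp}$. We conclude by applying induction to
$N^{\perp}$.
\end{proof}

The second lemma is the key observation. It compares a lattice which need not be
modular with a perturbation of it, by means of an auxiliary modular lattice.

\begin{lem}
Let $A$ be a non-degenerate lattice all of whose Jordan scales have valuation at
most $v(s)$, and assume that $\g_{s}(A)\subseteq\g$. Let $D$ be the norm and $d$
the bilinear form of a second, possibly degenerate, form on the module $A$, with
$D(A)\subseteq\g'$ and $d(A,A)\subseteq s'R$. Let $A'$ be the module $A$ with the
sum of the two forms. Then $A'$ is non-degenerate, and $[A']-[A]$ is a sum of
$\operatorname{rk}A$ generators of $\Delta$. \label{perturb}
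\end{lem}

\begin{proof}
Let $P$ be the module $A^{s}\times A$, with the form pulled back from
$A(-1)\oplus A'$ by the map $(u;x)\mapsto(u-x;x)$. This map is bijective over
$\K$. The norm and the bilinear form of $P$ are
\[Q(u;x)=-Q(u)+\lambda(u,x)+D(x),\]
\[\big((u;x),(\tilde{u};\tilde{x})\big)=-(u,\tilde{u})+(u,\tilde{x})+
(\tilde{u},x)+d(x,\tilde{x}).\]
By Equation \eqref{Ls} and the assumption on the scales,
$\frac{1}{s}(\cdot,\cdot)$ is a perfect pairing between $A^{s}$ and $A$. In dual
bases the Gram matrix of $P$ is thus
$s\big(\begin{smallmatrix}E&I\\I&E'\end{smallmatrix}\big)$, where $E$ has entries
in $R$ and $E'$ has entries in $\m$. Hence $P$ is $s$-modular, $A'$ is
non-degenerate, and $[P]=[A']-[A]$. The first formula shows that
$Q(P)\subseteq\g$, and Lemma \ref{near} applies with $Y=\{0\}\times A$.
\end{proof}

\subsection{The Classification Theorem}

We first show that, after adding hyperbolic planes, every generator of
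$\Delta_{k}$ is realized by a change of the Jordan decomposition.

\begin{lem}
Let $L$ be a lattice, let $1\leq k\leq t$, and take $a\in\g_{k}$ and
$b\in\g_{k+1}$. If $k<t$ then
\[L\oplus H_{s_{k}}\oplus H_{s_{k+1}}\cong L\oplus P_{s_{k}}(a,b)\oplus C,\]
where $C$ is an $s_{k+1}$-modular plane with $[C]=-[a,b]_{s_{k}}$ and
$Q(C)\subseteq\g_{k+1}$. If $k=t$ then
$L\oplus H_{s_{t}}\cong L\oplus P_{s_{t}}(a,b)$. \label{move}
\end{lem}

\begin{proof}
Let $k<t$, and let $X=P_{s_{k}}(a,0)\oplus P_{s_{k+1}}(b,0)$, with standard bases
$x,y$ and $x',y'$ of the two planes. Lemma \ref{absorb} shows that
$L\oplus X\cong L\oplus H_{s_{k}}\oplus H_{s_{k+1}}$. The vectors $x$ and $y+x'$
span a copy of $P_{s_{k}}(a,b)$, which splits $X=X^{s_{k}}$ by Lemma \ref{split}.
Its complement $C$ is $s_{k+1}$-modular because the type of $X$ is well-defined,
and $[C]=-[a,b]_{s_{k}}$ because $[X]=0$. The norms of $C$ lie in
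$\g_{s_{k+1}}(L\oplus X)$, which is $\g_{k+1}$ by part $(iv)$ of Lemma
\ref{norms}.

If $k=t$ then $b=Q(z)$ for some $z$ in the radical of $L$. We have
$L\oplus H_{s_{t}}\cong L\oplus P_{s_{t}}(a,0)$ as before. Replacing $y$ by $y+z$
presents the latter lattice as $L\oplus P_{s_{t}}(a,b)$.
\end{proof}

We now come to the main result of this paper.

\begin{thm}
Let $R$ be any valuation ring, and let $L$ and $M$ be lattices over $R$, each
with an arbitrary Jordan decomposition. Then $L\cong M$ if and only if the
following conditions hold:
\begin{enumerate}
\item[$(i)$] $L$ and $M$ have the same type.
\item[$(ii)$] $L$ and $M$ have the same norm groups $\g_{1},\ldots,\g_{t+1}$.
\item[$(iii)$] $[M_{(k)}]-[L_{(k)}]\in\Delta_{k}$ for every $1\leq k\leq t$.
\end{enumerate}
\label{main}
\end{thm}

\begin{proof}
Assume that $L\cong M$. Conditions $(i)$ and $(ii)$ are then clear, and we may
suppose that we have two Jordan decompositions of the one lattice $L$. Fix $k$,
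and put $A=M_{(k)}$ and $B=L_{k+1}\oplus\ldots\oplus L_{t+1}$. Write $x\in A$ as
$p(x)+\varphi(x)$ with $p(x)\in L_{(k)}$ and $\varphi(x)\in B$. Then
\[Q\big(p(x)\big)=Q(x)-Q\big(\varphi(x)\big),\qquad
\big(p(x),p(y)\big)=(x,y)-\big(\varphi(x),\varphi(y)\big).\]
Since $B\subseteq L^{s_{k+1}}$, the form $D=-Q\circ\varphi$ on $A$ has norms in
$\g_{k+1}$, and its bilinear form takes values in $s_{k+1}R$. Since $A$ is an
orthogonal summand of $L$, we also have $\g_{s_{k}}(A)\subseteq\g_{k}$. So Lemma
\ref{perturb} applies, and the lattice $A'$ appearing there is the pull-back of
$L_{(k)}$ by $p$. As $A'$ is non-degenerate and has the same rank as $L_{(k)}$,
the map $p$ is an isometry over $\K$. Therefore
$[L_{(k)}]-[M_{(k)}]=[A']-[A]\in\Delta_{k}$.

Conversely, assume the three conditions. Set $\omega_{0}=0$ and
$\omega_{k}=[M_{(k)}]-[L_{(k)}]$. Write every $\omega_{k}$ as a sum of generators
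of $\Delta_{k}$, and apply Lemma \ref{move} once for each generator which occurs.
This yields a sum $H$ of hyperbolic planes $H_{s_{k}}$, and a Jordan
decomposition of $L\oplus H$ whose $k$th component has the class
\[[L_{k}]+\omega_{k}-\omega_{k-1}=[M_{k}]\qquad(1\leq k\leq t).\]
The evident Jordan decomposition of $M\oplus H$ has components with the same
classes. The lattices $L\oplus H$ and $M\oplus H$ have the same type, and by part
$(iv)$ of Lemma \ref{norms} they have the same norm groups. They are therefore
isomorphic by Proposition \ref{same}, and Proposition \ref{hyp} gives $L\cong M$.
\end{proof}

For non-degenerate lattices, the case $k=t$ of condition $(iii)$ says that
$[L]=[M]$. The proof also shows that when $L\cong M$, the $k$th difference in
$(iii)$ is a sum of just $\operatorname{rk}L_{(k)}$ generators. Thus only sums of
bounded length have to be examined. Note that the theorem determines all the
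Jordan decompositions of a given lattice, up to isomorphism of the components.

\subsection{The Values of the Invariants}

Fix $s_{1},\ldots,s_{t}\in\K^{*}$ with increasing valuations, and groups
\[\g_{k}=a_{k,1}R^{2}+\ldots+a_{k,r_{k}}R^{2}+\lambda s_{k}R,\qquad
\mu a_{k,i}\in s_{k}R,\]
such that $(s_{k+1}/s_{k})^{2}\g_{k}\subseteq\g_{k+1}\subseteq\g_{k}$ for $k<t$.
By Lemma \ref{norms}, the norm groups of every non-degenerate lattice have this
form. Let $W_{k}\subseteq W(\K)$ be the group of classes of $s_{k}$-modular
lattices with norms in $\g_{k}$. For $\omega\in W(\K)$, let $\dim\omega$ be the
dimension of its anisotropic representative.

\begin{prop}
Let $\omega_{k}\in W_{k}$, and let $n_{k}$ be positive integers such that
$n_{k}-\dim\omega_{k}$ is even and at least $2r_{k}$. Then there is a
non-degenerate lattice with scales $s_{k}$ and norm groups $\g_{k}$, whose $k$th
Jordan component has rank $n_{k}$ and class $\omega_{k}$. \label{exist}
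\end{prop}

\begin{proof}
Take an $s_{k}$-modular lattice of class $\omega_{k}$ with norms in $\g_{k}$.
Using Lemma \ref{pair}, remove planes of class 0 until it is anisotropic. Then
add the planes $P_{s_{k}}(a_{k,i},0)$, and enough copies of $H_{s_{k}}$ to reach
rank $n_{k}$. The resulting lattice $L_{k}$ has $\g_{s_{k}}(L_{k})=\g_{k}$. By
Equation \eqref{Ls} and the inclusions among the $\g_{j}$, the other components
contribute nothing more to the $k$th norm group of $\bigoplus_{j}L_{j}$.
\end{proof}

Lemma \ref{move} now shows that $\Delta_{k}\subseteq W_{k}\cap W_{k+1}$ for
$k<t$.

\begin{cor}
Consider the non-degenerate lattices with scales $s_{k}$ and norm groups
$\g_{k}$, up to isomorphism and the addition of planes $H_{s_{k}}$. The map
$L\mapsto([L_{k}])_{k}$ is a bijection from this set onto the cokernel of
\[\bigoplus_{k=1}^{t-1}\Delta_{k}\to\bigoplus_{k=1}^{t}W_{k},\qquad
(\delta_{k})_{k}\mapsto(\delta_{k}-\delta_{k-1})_{k}\quad
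(\delta_{0}=\delta_{t}=0).\]
\end{cor}

\begin{proof}
Condition $(iii)$ of Theorem \ref{main} says exactly that $L$ and $M$ have the
same image in the cokernel, so the map is well-defined. Equal images force the
ranks of $L_{k}$ and $M_{k}$ to have the same parity. These ranks can then be
made equal by adding hyperbolic planes, and Theorem \ref{main} gives injectivity.
Surjectivity is Proposition \ref{exist}.
\end{proof}

\section{Rank 2 Lattices and Approximate Isomorphisms \label{Cons}}

From now on lattices are non-degenerate, and we are in the bilinear case unless
we say otherwise. We write $\langle a_{1},\ldots,a_{n}\rangle$ for diagonal
forms. Over $\K$ we have
\begin{equation}
P_{s}(a,b)\cong\big\langle a,\,-a(1-ab/s^{2})\big\rangle\qquad(a\neq0).
\label{diag}
\end{equation}
Hence $[a,b]_{s}=0$ if and only if $1-ab/s^{2}$ is a square, and this remains
true for $a=0$. A 2-Henselian ring in the sense of \cite{[Z]} has $2\neq0$, and
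every element of $1+4\m$ in it is a square (Lemma 1.4 there). These are the only
properties of such rings that we use.

Every unimodular rank 2 lattice is isomorphic to some
$M_{\alpha,\beta}=P_{1}(\alpha,\beta)$, where $\alpha,\beta\in R$ and
$1-\alpha\beta\in R^{*}$ (Section 3 of \cite{[Z]}). We can take $\alpha\neq0$,
except for the hyperbolic plane in characteristic 2, which is the only such
lattice with norm group 0.

\begin{cor}
Let $R$ be any valuation ring, and let $M_{\alpha,\beta}$ and $M_{\gamma,\delta}$
be unimodular with $\alpha\gamma\neq0$. They are isomorphic if and only if
\begin{enumerate}
\item[$(i)$] $(1-\alpha\beta)(1-\gamma\delta)$ is a square,
\item[$(ii)$] $\alpha R^{2}+\beta R^{2}+2R=\gamma R^{2}+\delta R^{2}+2R$, and
\item[$(iii)$] $\gamma/\alpha=\xi^{2}-(1-\alpha\beta)\eta^{2}$ for some
$\xi,\eta\in\K$.
\end{enumerate}
\label{rank2}
\end{cor}

\begin{proof}
By Equation \eqref{diag}, conditions $(i)$ and $(iii)$ say that the two spaces
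over $\K$ have the same determinant and that the first one represents $\gamma$.
This holds if and only if they are isometric. Condition $(ii)$ is the equality of
the norm groups, so that Theorem \ref{main} applies with $t=1$.
\end{proof}

This is the rank 2 classification with none of the hypotheses of Theorem 4.5 of
\cite{[Z]}. Under those hypotheses, the fine Arf invariant records the
discriminant, and the coarse class of minimal norms records the norm group.

The same argument settles the question about binary quadratic forms in
characteristic 2 which is raised in Subsection 4.3 of \cite{[Z]}. Indeed, two
non-degenerate binary quadratic spaces are isometric if and only if they have the
same Arf invariant and represent a common non-zero element (see \cite{[A]}). So
if $2=0$ and $a,b,a',b'\in\K$ with $aa'\neq0$, then the forms $aX^{2}+XY+bY^{2}$
and $a'X^{2}+XY+b'Y^{2}$ are equivalent over $R$ if and only if
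$ab+a'b'=\xi^{2}+\xi$ for some $\xi\in\K$, the first form represents $a'$ over
$\K$, and $aR^{2}+bR^{2}+R=a'R^{2}+b'R^{2}+R$.

\smallskip

Theorem 1.5 of \cite{[Z]} states that over a 2-Henselian ring, lattices which are
congruent modulo $4s_{t}\m$ are isomorphic. We can replace it by a statement
which holds over every valuation ring, with a weaker congruence.

\begin{cor}
Let $L$ and $M$ have Gram matrices $G$ and $G+E$, and let $s_{t}$ be the last
scale of $L$. Assume that the entries of $E$ lie in $s_{t}\m$, and that its
diagonal entries lie in $2s_{t}R$. Then $L\cong M$ if and only if $[L]=[M]$.
\label{approx}
\end{cor}

\begin{proof}
Identify the two modules, and let $D$ be the norm of the form $E$, so that
$D(L)\subseteq2s_{t}R$. The entries of $G^{-1}$ lie in $s_{t}^{-1}R$, whence
$G+E=(I+EG^{-1})G$ with $I+EG^{-1}\in GL_{n}(R)$. Thus $L^{s}=M^{s}$ for all $s$,
and the types and the norm groups coincide. For $k<t$, define $p$ and $\varphi$
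on $A=M_{(k)}$ as in the proof of Theorem \ref{main}. The pull-back of $L_{(k)}$
by $p$ differs from $A$ by the form $-Q\circ\varphi-D$, where $Q$ is the norm of
$L$. This form satisfies the hypotheses of Lemma \ref{perturb} for the $k$th
step. Condition $(iii)$ of Theorem \ref{main} therefore holds for $k<t$, and for
$k=t$ it reads $[L]=[M]$.
\end{proof}

If $R$ is 2-Henselian and $E$ has entries in $s'R$ with $s'\in4s_{t}\m$, then
$\Delta(s_{t},\g_{t};s',s'R)=0$ by Equation \eqref{diag}. The equality $[L]=[M]$
then follows from Lemma \ref{perturb}, and we recover the theorem of \cite{[Z]}.

\section{Examples of the Groups $\Delta_{k}$ \label{Ex}}

Rescaling the form on $L$ rescales all the classes in $\Delta_{k}$ by the same
factor. In evaluating $\Delta_{k}$ we may therefore assume that $s_{k}=1$. We
write $[a,b]$ for $[a,b]_{1}$.

\subsection{Rings in which 2 is Invertible}

Here $\g_{k}=s_{k}R$, so that condition $(ii)$ of Theorem \ref{main} follows from
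condition $(i)$.

\begin{prop}
Let $2\in R^{*}$, $k<t$, and $s_{k}=1$. Then $\Delta_{k}$ consists of the classes
of the unimodular lattices whose reduction modulo $s_{k+1}R$ is a sum of
hyperbolic planes.
\end{prop}

\begin{proof}
For $b\in s_{k+1}R$ the plane $P_{1}(a,b)$ reduces to $P_{1}(a,0)$, which is
hyperbolic because $2\in R^{*}$. Conversely, lift a hyperbolic basis
$\bar{e}_{i},\bar{f}_{i}$ of the reduction, and apply Lemma \ref{near} to the
span of the $e_{i}$.
\end{proof}

If $R$ is also 2-Henselian then every $\Delta_{k}$ vanishes by Equation
\eqref{diag}. The classes $[L_{k}]$ are then invariants, and by Proposition
\ref{same} so are the lattices $L_{k}$. This is Theorem 2.4 of \cite{[Z]}.

\subsection{Rings of Perfectoid Type}

The next result applies, for instance, to the ring of integers of any perfectoid
field of characteristic 0 and residue characteristic 2.

\begin{prop}
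Let $R$ be 2-Henselian with $2\in\m$. Assume that $\Gamma=2\Gamma$, and that
every element of $R/2R$ is a square. Then the norm groups are principal
fractional ideals. Two lattices $L$ and $M$ are isomorphic if and only if they
have the same type and the same norm groups, and
\[\frac{\det L_{(k)}}{\det M_{(k)}}\in
\big(1+s_{k}^{-2}\g_{k}\g_{k+1}\big)(\K^{*})^{2}\qquad(1\leq k\leq t).\]
\end{prop}

\begin{proof}
Since $R=R^{2}+2R$ and $2\g_{k}\subseteq2s_{k}R\subseteq\g_{k}$, each $\g_{k}$ is
an $R$-module. It is finitely generated, hence principal.

The hypotheses give $\K^{*}=(1+2R)(\K^{*})^{2}$. In particular, a non-zero
$c\in2R$ can be written as $y^{2}(1+2r)$ with $y\in\m$ and $r\in R$. Then
\[\frac{1+c}{(1+y)^{2}}=1+\frac{2y(yr-1)}{(1+y)^{2}}\in1+2\m,\]
so that $\K^{*}=(1+2\m)(\K^{*})^{2}$. For $c,c'\in2\m$ the equation
$c\xi^{2}+2\xi+c'=0$ has a root in $\K$, because $1-cc'\in1+4\m$ is a square.
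The vector $(\xi,1,\xi-1)$ then has norm 0 in $\langle1+c,1+c',-1\rangle$.

It follows that every ternary space over $\K$ is isotropic. The signed
discriminant thus identifies the group of even-dimensional Witt classes with
$\K^{*}/(\K^{*})^{2}$. It takes $[M_{(k)}]-[L_{(k)}]$ to the quotient of the
determinants, and $[a,b]_{s_{k}}$ to $1-ab/s_{k}^{2}$. The products $ab$ fill the
ideal $\g_{k}\g_{k+1}$, and the assertion follows from Theorem \ref{main}.
\end{proof}

\subsection{Unramified Rings with Arbitrary Residue Field}

Let $R$ be 2-Henselian with $\m=2R$. The rank of the valuation is arbitrary, and
$\F$ need not be perfect. Note that $v(2)\notin2\Gamma$. Fix $k<t$, and normalize
the scales such that $s_{k}=1$ and $s_{k+1}$ is 2, 4, or an element of $8R$. The
groups $\g_{k}$ and $s_{k+1}^{-1}\g_{k+1}$ are the inverse images in $R$ of two
$\F^{2}$-subspaces of $\F$, which we denote by $U$ and $U'$.

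Let $W_{q}(\F)$ be the Witt group of non-degenerate quadratic forms over $\F$,
and let $\{a,u\}$ be the class of $aX^{2}+XY+uY^{2}$ in it. For subspaces $V$ and
$V'$ of $\F$, let $\{V,V'\}$ be the subgroup generated by the classes $\{a,u\}$
with $a\in V$ and $u\in V'$. We need the familiar homomorphism (compare
\cite{[ET]})
\[\iota:W_{q}(\F)\oplus W_{q}(\F)\to W(\K),\qquad
(\phi,\psi)\mapsto[\tilde{\phi}\oplus2\tilde{\psi}].\]
Here $\tilde{\phi}$ and $\tilde{\psi}$ are lifts to quadratic forms over $R$,
viewed as norms on spaces over $\K$. A lift of a hyperbolic form splits into
planes $aX^{2}+XY+uY^{2}$ with $a,u\in\m$. These are hyperbolic since $1-4au$ is
a square, so $\iota$ is well-defined. A lift of an anisotropic form takes, on
non-zero vectors, non-zero values with valuations in $2\Gamma$. Hence
$\tilde{\phi}\oplus2\tilde{\psi}$ is anisotropic when $\phi$ and $\psi$ are, and
$\iota$ is injective. For $a,u\in R$, with residues $\bar{a},\bar{u}$, a
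rescaling of the variables gives
\begin{equation}
[a,4u]=\iota\big(\{\bar{a},\bar{u}\},0\big),\qquad
[2a,2u]=\iota\big(0,\{\bar{a},\bar{u}\}\big). \label{tame}
\end{equation}

The tensor product in the following result is of the kind which occurs in
Arason's filtration of the Witt group (see \cite{[V]}).

\begin{prop}
$(i)$ If $s_{k+1}\in8R$ then $\Delta_{k}=0$.
$(ii)$ If $s_{k+1}=4$ then $\Delta_{k}=\iota\big(\{U,U'\}\oplus0\big)$.
$(iii)$ If $s_{k+1}=2$ then there is an exact sequence
\[0\to\{U,\F\}\oplus\{\F,U'\}\stackrel{\iota}{\longrightarrow}\Delta_{k}\to
U\otimes_{\F^{2}}U'\to0,\]
in which $[a,2u]$ maps to $\bar{a}\otimes\bar{u}$. \label{unram}
\end{prop}

\begin{proof}
Parts $(i)$ and $(ii)$ follow from Equations \eqref{diag} and \eqref{tame}. For
$(iii)$, let $T$ be the image of $\{U,\F\}\oplus\{\F,U'\}$. By Equation
\eqref{tame} it is generated by the classes $[a,4r]$ and $[2r,b]$ with
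$a\in\g_{k}$, $b\in\g_{k+1}$, and $r\in R$. Hence $T\subseteq\Delta_{k}$.

We begin with an identity. For $a,a',b\in R$ with $ab,a'b\in\m$ we have
\begin{equation}
[a,b]+[a',-b]=\Big[a+a',\frac{b}{1+a'b}\Big]. \label{add}
\end{equation}
To see this, let $x,y$ and $x',y'$ be the standard bases of the two planes in
$X=P_{1}(a,b)\oplus P_{1}(a',-b)$. The vector $z=y+y'$ has norm 0, and
$[X]=[X_{z}]$ by Lemma \ref{pair}. The lattice $X_{z}$ has the basis $x-x'$,
$y-bx'$, with norms $a+a'$ and $b(1+a'b)$ and with product $1+a'b$. Dividing the
second vector by $1+a'b$ gives Equation \eqref{add}.

Now let $a\in\g_{k}$ and $b\in\g_{k+1}\subseteq2R$, and work modulo $T$. Lemma
\ref{perturb}, for the step $(1,\g_{k};4,4R)$, shows that $[a,b]$ depends only on
$b$ modulo $4R$. As $-b\equiv b\equiv b/(1+a'b)$ modulo $4R$, Equation
\eqref{add} shows that $[a,b]$ is additive in $a$. It therefore depends only on
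$a$ modulo $2R$. Equation \eqref{add}, with the roles of the two entries
interchanged, then gives additivity in $b$. Finally, $[c^{2}a,b]=[a,c^{2}b]$ for
$c\in R^{*}$. We thus obtain a surjective homomorphism
$U\otimes_{\F^{2}}U'\to\Delta_{k}/T$, taking $\bar{a}\otimes\bar{u}$ to the class
of $[a,2u]$.

It remains to prove that this map is injective. A non-zero tensor can be written
as $\sum_{i}\bar{a}_{i}\otimes\bar{u}_{i}$, where both families are linearly
independent over $\F^{2}$. Consider the space over $\K$ spanned by
$P=\bigoplus_{i}P_{1}(a_{i},2u_{i})$, and for a non-zero vector
$z=\sum_{i}(\xi_{i}x_{i}+\eta_{i}y_{i})$ in it put
\[\nu(z)=\min_{i}\min\big\{2v(\xi_{i}),\,v(2)+2v(\eta_{i})\big\}.\]
In the expression
$Q(z)=\sum_{i}a_{i}\xi_{i}^{2}+2\sum_{i}u_{i}\eta_{i}^{2}+
2\sum_{i}\xi_{i}\eta_{i}$, linear independence shows that the first two terms
have the valuations $2\min_{i}v(\xi_{i})$ and $v(2)+2\min_{i}v(\eta_{i})$. These
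are distinct since $v(2)\notin2\Gamma$, and the third term has valuation larger
than $\nu(z)$. Hence $v(Q(z))=\nu(z)$, and $P$ is anisotropic. Estimating each
term of $(z,z')$ in the same way gives
\[2v\big(2(z,z')\big)\geq v(2)+\nu(z)+\nu(z')>v\big(Q(z)\big)+v\big(Q(z')\big)\]
for all non-zero $z$ and $z'$. On the other hand, let $\phi$ and $\psi$ be
anisotropic and not both 0. Two vectors of $\tilde{\phi}$ or of $\tilde{\psi}$ on
which the polar form is 1 give a pair in $\tilde{\phi}\oplus2\tilde{\psi}$ with
$2v\big(2(z,z')\big)=v\big(Q(z)\big)+v\big(Q(z')\big)$. By the uniqueness of
anisotropic representatives, $[P]$ is not in the image of $\iota$. In particular
$[P]\notin T$.
\end{proof}

Theorem \ref{main} and Proposition \ref{unram} extend the classification of
2-adic lattices to all these rings. For $R=\mathbb{Z}_{2}$ the space $U$ is
$\F_{2}$ or 0 according to whether $L_{k}$ is odd or even, and similarly for $U'$
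and $L_{k+1}$. If $s_{k+1}=2$ then $\Delta_{k}$ has order 8, 2, or 1, when two,
one, or none of these components are odd. If $s_{k+1}=4$ then it has order 2 when
both are odd, and it vanishes otherwise. These groups correspond to the
operations of oddity fusion and sign walking from \cite{[CS]} and \cite{[AGM]}.

Two points should be noted about the scope of these results. Since $R=\K$ is
allowed, any classification in this generality must refer to forms over $\K$. For
a general ring we describe $\Delta_{k}\subseteq W(\K)$ by its generators and by
Lemma \ref{near}, and we do not determine its abstract structure. In addition,
while Theorem \ref{main} decides isomorphism in every rank, Proposition
\ref{exist} does not say which values of the invariants occur in ranks below the
bound given there.

\end{document}
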